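# Max-Min Diversification over Matroids: A Constant Approximation in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A common way to diversify a set of results is to require that no two of them be close. In max-min diversification we are given a finite metric space and a matroid on its points, and we seek a basis whose closest pair is as far apart as possible. For the sum of distances, a 2-approximation under any matroid has been known since 2012. For the minimum distance, no constant ratio was known in polynomial time, even for partition matroids, where the problem is called fair max-min diversification. The known ratios grow almost linearly with the number of groups, and the known constant-ratio algorithms take time exponential in the number of groups or in the size of the solution. We give a deterministic polynomial-time 16-approximation for every metric and every matroid. The matroid constraint is satisfied exactly. Constant ratios follow when the objective also contains a quality term, such as a monotone submodular function.

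## 1 Introduction

Search, summarization and facility location all call for a small set of objects that are spread out and that satisfy a side constraint. Matroids express many such constraints: a quota for each source of documents, lower and upper bounds for each sector in a portfolio, or distinct representatives for overlapping categories. The two standard measures of spread are the sum of the pairwise distances and the minimum pairwise distance [15, 22].

Borodin, Jain, Lee and Ye [9] showed that local search is a 2-approximation for the sum of distances under any matroid, even with a monotone submodular quality function added. They suggested other diversity measures as a direction for further work. The minimum distance has proved much harder. A sum tolerates a few badly placed points, whereas one close pair ruins a minimum. Every element of the basis must therefore be placed well, and placing the last one may force all the others to move. For a partition matroid with $m$ groups, the best known polynomial-time ratios are $m+1$ [2] and, when the solution has at most $m$ points, $O(m/\sqrt{\log m})$ [3]. Three recent papers obtain constant ratios for partition matroids, but with running times at least exponential in $m$ or in the size of the solution [6, 19, 20].

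Our main result is a deterministic polynomial-time 16-approximation for an arbitrary matroid given by an independence oracle. No ratio below 2 is possible unless P = NP [22], so this determines the approximability of the problem up to a constant.

The algorithm rounds a linear program that puts mass at most one on every small ball. Where the nearby mass is bounded away from one, we insert many points at once and let a recursive call replace the points that conflict with them. Where it is close to one, there is no slack to pay for a recursion, and we use matroid intersection. The difficulty lies at the boundary between these two regions. We keep the recursion out of a buffer around each dense spot, and show that at a local optimum only a few buffers can cause conflicts between the two methods.

Section 2 reviews earlier work and Section 3 defines the problems. Section 4 reduces the main theorem to a rounding theorem. Section 5 develops the local search and Section 6 the recursion, which completes the proof. Section 7 adds quality functions, and Section 8 lists open questions.

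## 2 Related Work

Under a cardinality constraint, Ravi, Rosenkrantz and Tayi [22] showed that a greedy algorithm is a 2-approximation for the minimum distance and that a better ratio is NP-hard. Chandra and Halldórsson [11] studied a range of other dispersion measures, and Gollapudi and Sharma [15] combined dispersion with quality. Under matroid constraints, constant ratios are known for the sum of distances [1, 9] and for the sum of nearest-neighbor distances [8]. The former has an approximation scheme for distances of negative type [10].

Moumoulidou, McGregor and Meliou [21] introduced the max-min problem with exact quotas on $m$ groups and gave a $(3m-1)$-approximation. Addanki et al. [2] improved the ratio to $m+1$ and noted the absence of results for general matroids. They also introduced the ball linear program that we use, and rounded it to constant ratios with the quotas met only approximately or in expectation. Adriaens and Tatti [3] gave the randomized $O(m/\sqrt{\log m})$-approximation mentioned above.

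The closest results to ours concern partition matroids with $n$ points and rank $p$. Mahabadi, Narayanan and Sivashankar [19] obtain ratio 6 in time $2^{O(m2^m)}n^{O(1)}$. Ansari et al. [6] obtain ratio 4 in polynomial time for each fixed $m$, and ratio 2 for $m=2$. Mestre, Trinh and Wirth [20] prove that the ball program has integrality gap exactly 4. This estimates the optimal value in polynomial time, but their rounding takes time $2^{O(p)}n^{O(1)}$.

Several of our ideas come from work on independent transversals and fair allocation. Inserting a point and recursively replacing its neighbors is Haxell's method [18]. Aharoni and Berger [4] extended the existence theory to matroids, and Asadpour, Feige and Saberi [7] analyzed the method through a linear program. Making progress in large batches, in order to obtain polynomial time, is due to Annamalai, Kalaitzis and Svensson [5]. Davies, Rothvoss and Zhang [12] absorb the matching part of an allocation problem into a matroid, much as we do with dense spots. Choosing one point from each of several separated clusters is also the basis of the exact-quota algorithms in [2, 21].

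The known polynomial-time versions of Haxell's theorem need slack in the class sizes or a bound on induced stars [16, 17]. Our instances offer neither, since the quotas are exact and the metric is arbitrary. The new ingredients here are the buffer argument of Section 5 and the shrinking of the protected region in Section 6. Together they let slack in the distances take the place of slack in the counts.

## 3 Problem Formulation

Let $U$ be a set of $n$ points with a metric $d$. Let $\mathcal M$ be a matroid on $U$, given by an independence oracle, with rank function $r$ and rank $p\ge2$. A set $A$ *spans* a set $Z$ if $r(A\cup Z)=r(A)$. We write $Z+v$ and $Z-v$ for adding and removing a point, and we put
$$\operatorname{div}(S)=\min\{d(u,v):u,v\in S,\ u\ne v\}.$$

**Problem 1. Max-Min Dispersion for Matroids.** Find a basis $S$ of $\mathcal M$ that maximizes $\operatorname{div}(S)$.

Partition matroids give the fair problem of [21]. Sets of a fixed size with a lower and an upper quota for each group also form the bases of a matroid [13]. Transversal matroids give the problem of choosing distant representatives for overlapping sets.

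**Problem 2. Max-Min Diversification for Matroids.** Given also a non-negative quality function $f$ and a parameter $\lambda\ge0$, find a basis $S$ that maximizes $\phi(S)=f(S)+\lambda\operatorname{div}(S)$.

We first solve Problem 1 and return to Problem 2 in Section 7.

## 4 Linear Programming and Stable Bases

**Theorem 1.** *Max-min dispersion has a deterministic polynomial-time 16-approximation for every metric and every matroid.*

We derive this from a statement about graphs. Let $G$ be a graph on $U$. A set is *stable* if it contains no edge of $G$; the word *independent* always refers to a matroid. Let $N^i[Z]$ be the set of points within $i$ steps of $Z$ in $G$, including $Z$ itself, and let $N[Z]=N^1[Z]$. The *mass* of $Z$ under a vector $x$ is $x(Z)=\sum_{v\in Z}x_v$. Consider the linear program
$$x\ge0,\qquad x(U)=p,\qquad x(Z)\le r(Z)\ \ (Z\subseteq U),\qquad x(N^8[v])\le1\ \ (v\in U).\tag{LP}$$

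**Theorem 2.** *Given a rational solution $x$ of (LP), a stable basis can be found in deterministic polynomial time.*

*Proof of Theorem 1.* For each positive pairwise distance $\gamma$, let $G$ join the distinct points $u,v$ with $d(u,v)<\gamma/16$. Solve (LP) by the ellipsoid method, which is possible because one can separate over the matroid polytope [23]. If it is feasible, apply Theorem 2. Return the best basis found.

Let $O$ be optimal and consider $\gamma=\operatorname{div}(O)$. Two points of $N^8[v]$ are joined by at most 16 edges, so their distance is less than $\gamma$. Hence the indicator vector of $O$ satisfies (LP). Any stable basis $S$ has $\operatorname{div}(S)\ge\gamma/16$. ∎

We now fix $G$ and $x$ and prepare two lemmas for Theorem 2.

Call a point $v$ *heavy* if $x(N^2[v])>9/10$. Choose a maximal set of heavy points $c$ whose sets $N^2[c]$ are pairwise disjoint, and call these points *centers*. The *core* of a center $c$ is
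$$K_c=N^2[c]\cup\{v\in N^4[c]:v\text{ is heavy}\}.$$
By maximality, every heavy point lies in a core. Write $K_c^i=N^i[K_c]$, and $K_J^i=\bigcup_{c\in J}K_c^i$ for a set $J$ of centers. The *depth* of a point of $K_c^4$ is its distance in $G$ from $K_c$.

**Lemma 1.**

(a) *For each center $c$, we have $x(K_c^4)\le1$ and $x(K_c^4\setminus K_c)<1/10$.*

(b) *The sets $K_c^4$ are pairwise disjoint.*

(c) *If $v\in K_c^4\setminus K_c^1$, then $x(N[v])<1/10$.*

*Proof.* Part (a) holds because $K_c^4\subseteq N^8[c]$ and $x(K_c)>9/10$. For the other parts, note that every $v\in K_c^4$ is within six steps of a heavy point $h\in N^4[c]$.

Suppose $v$ also lies in $K_{c'}^4$, with corresponding heavy point $h'$. For each pair $(a,a')$ among $(c,h)$, $(h,h')$ and $(h',c')$, the set $N^2[a]\cup N^2[a']$ lies in a ball of radius eight. Thus $x(N^2[a]\setminus N^2[a'])<1/10$. Adding the three bounds gives $x(N^2[c]\setminus N^2[c'])<3/10$. So $N^2[c]$ meets $N^2[c']$, and $c=c'$. This proves (b).

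In (c), the sets $N[v]$ and $N^2[c]$ are disjoint and both lie in $N^8[h]$. ∎

The second lemma collects standard facts about matroid intersection. Let $B_1,\dots,B_t$ be disjoint subsets of $U$, which we call *menus*. A *selection* consists of at most one point from each menu. Define
$$\rho(Z)=\max\{r(Z\cup R):R\text{ is a selection}\}.$$

**Lemma 2.**

(a) $\rho(Z)=\min_{I\subseteq\{1,\dots,t\}}\big[r(Z\cup\bigcup_{i\in I}B_i)+t-|I|\big]$.

(b) *The function $\rho$ is submodular, and adding a point to $Z$ raises $\rho(Z)$ by 0 or 1.*

(c) *Given $Z$ and a selection $R$, one can find in polynomial time a selection $R'$ such that $r(Z\cup R')=\rho(Z)$ and $Z\cup R'$ spans $R$.*

*Proof.* Part (a) is the matroid intersection theorem [23] for the contraction $\mathcal M/Z$ and the partition matroid of the menus. The bracket in (a) is submodular in the pair $(Z,I)$, so its minimum over $I$ is submodular in $Z$. The rest of (b) follows from the definition.

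For (c), start from a maximal subset of $R$ that is independent in $\mathcal M/Z$, and augment along shortest paths. On a shortest augmenting path, only the first point lies outside the span in $\mathcal M/Z$ of the current set. Without this point, the new set is independent, has the old size and lies in the old span. It therefore spans the old set. ∎

## 5 Local Search

We prove Theorem 2 with a recursive procedure $\mathrm{Grow}(E,S,q)$. Its input is a set $E\subseteq U$, a stable set $S\subseteq E$ and a tolerance $q\ge1$. Its output is a stable set $A\subseteq E$ such that
$$A\text{ spans }S\qquad\text{and}\qquad r(A)>x(E)-q.\tag{1}$$
In particular, the output of $\mathrm{Grow}(U,\emptyset,1)$ contains a stable basis. The vector $x$ and the cores are the same in all calls. This section describes the state of one call and the moves that need no recursion.

### 5.1 The state

Each center is *open*, *crowded* or *inactive*. Let $J_0$ and $J_1$ be the sets of open and crowded centers, and let $J=J_0\cup J_1$. We maintain a stable set $A\subseteq E$ that spans $S$, a partition $A=P\cup R\cup Y$, and a set $F\subseteq U$. The state is *valid* if, in addition, the following hold.

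- **(V1)** $P\subseteq F$ and $P\cap K_J^1=\emptyset$.
- **(V2)** $R\subseteq K_{J_0}^3$, and $|R\cap K_c^3|\le1$ for each open $c$. This point, if it exists, is the *representative* of $c$.
- **(V3)** $Y\subseteq K_{J_1}^1$, and $|Y\cap K_c^1|\ge2$ for each crowded $c$.
- **(V4)** $E\cap K_c\subseteq F$ for each inactive $c$.

Recursive calls will add points only from $F\setminus K_J^4$. During a call, $F$ only grows and $J$ only shrinks.

Initially, $A$ is a maximal independent subset of $S$. A center $c$ is crowded if $|A\cap K_c^1|\ge2$ and open otherwise. We set $R=A\cap K_{J_0}^1$, $Y=A\cap K_{J_1}^1$ and $P=F=A\setminus K_J^1$. This state is valid.

Each open center $c$ has the menu
$$B_c=(E\cap K_c^3)\setminus N[P].$$
From now on, $\rho$ refers to the current menus, and $\rho_c$ refers to the same menus with $B_c$ omitted. By (V1), $E\cap K_c\subseteq B_c$. The set $R$ is a selection, and by Lemma 1(b) replacing it with any other selection keeps $A$ stable.

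We track three quantities:
$$\Phi=r(P\cup R),\qquad b=\rho(F)-\rho(P),\qquad e=x\big(E\setminus(F\cup K_J^3)\big).$$
Here $\Phi$ measures progress. The quantity $b$, initially zero, is the rank that we have given up by enlarging $F$. The quantity $e$ is the mass from which new points will be drawn. We also call the points of $P\cap K_J^4$ *intruders*. They are the only points of $P$ that can remove anything from a menu.

### 5.2 The rules

To *clean* a state, repeatedly apply the first of the following rules that is applicable. The state is *clean* when none applies.

**Local Search Rules**

1. If $\Phi<\rho(P)$, replace $R$ using Lemma 2(c) with $Z=P$.
2. If some $y\in Y$ is spanned by $A-y$, delete $y$. If its center now has only one point of $Y$, move that point to $R$ and make the center open.
3. If $v\notin F$ and $\rho(F+v)=\rho(F)$, add $v$ to $F$.
4. If $c$ is open and $B_c\subseteq F$, make $c$ inactive and move its representative, if any, to $P$.
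5. Suppose $c$ is open with representative $y$, and there are distinct non-adjacent points $a,a'\in B_c$ such that $a\notin K_c^1$ and
$$\rho_c(P+a+a')=\rho_c(P+a+a'+y)=\Phi+1.$$
Apply Lemma 2(c) to the other menus, the set $Z=P+a+a'$ and the selection $R-y$, obtaining $R'$. Add $a$ to $P$ and to $F$, and replace $R$ with $R'+a'$.

Rule 5 gains rank by using two points of one menu. It keeps one as the representative and places the other in $P$, at a depth where it cannot block the core.

**Lemma 3.** *Suppose Rules 1–4 do not apply to a valid state. Then $b=r(F)+|J_0|-\Phi$ and*
$$r(F)+|J|\le r(A)+b-|Y|/2.\tag{2}$$
*Moreover, suppose we pass from this state to a valid state with the same $J_0$, raising $r(F)$ by at most $t$ and $\Phi$ by at least $t$. Then $b$ does not increase.*

*Proof.* Let $I\subseteq J_0$ attain the minimum in Lemma 2(a) for $Z=F$. The same formula shows that adding $\bigcup_{c\in I}B_c$ to $F$ does not raise $\rho$. Since Rule 3 does not apply, these menus lie in $F$. Since Rule 4 does not apply, $I=\emptyset$. Thus $\rho(F)=r(F)+|J_0|$. Rule 1 gives $\rho(P)=\Phi$, and the formula for $b$ follows.

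Rule 2 gives $r(A)=\Phi+|Y|$, and (V3) gives $|J_1|\le|Y|/2$. This proves (2). The last claim holds because $b\le r(F)+|J_0|-\Phi$ in every valid state. ∎

**Lemma 4.** *Each rule preserves validity, does not decrease $\Phi$ and does not increase $b$. Only Rule 5 creates an intruder; it creates one and raises $\Phi$ by one. Only Rule 4 can increase $e$; it does so by less than $1/10$, and only if $K_c^4$ contains an intruder.*

*Proof.* The claims are immediate for Rules 1 and 3.

Rule 2 preserves the span of $A$, but may introduce a menu $B$. This raises $\rho(Z)$ by one if $\rho(Z+v)>\rho(Z)$ for some $v\in B$, and leaves it unchanged otherwise. As $P\subseteq F$, submodularity shows that $\rho(P)$ rises whenever $\rho(F)$ does.

Under Rule 4, the inclusions $E\cap K_c\subseteq B_c\subseteq F$ give (V4). The former representative lies in $F$ and outside the new $K_J^4$, which gives (V1). The other menus are unchanged, so $\rho(F)$ does not rise. The new $\rho(P)$ is at least $\Phi$, which is its old value. The points newly counted in $e$ are those of $(E\cap K_c^3)\setminus F$. Before the step they were excluded from $B_c$, so they exist only if $K_c^4$ contains an intruder. They lie outside $K_c$, so their mass is less than $1/10$.

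Under Rule 5, the new set is stable, and (V1) holds because $a\notin K_c^1$. The set $P\cup R'\cup\{a,a'\}$ has rank $\Phi+1$ and spans $R-y$. It also spans $y$, because $\rho_c(P+a+a'+y)=\Phi+1$. Lemma 3 with $t=1$ shows that $b$ does not increase. ∎

### 5.3 Clean states

We will insert points from outside $K_J^3$ and change the representatives at the same time. A conflict between the two can only involve a menu point of depth 3. Call an open center $c$ *exposed* if some point of depth 3 is its representative or lies in $B_c\setminus F$. The next lemma is the reason for the buffer. It will imply that few centers are exposed.

**Lemma 5.** *In a clean valid state, every exposed center $c$ satisfies $E\cap K_c\subseteq F$.*

*Proof.* For $Z\subseteq B_c$, let $g(Z)=\rho_c(P\cup Z)$. Then $g(\{v\})\le\rho(P)=\Phi$ for all $v\in B_c$.

Take any $v\in B_c\setminus F$. There is at least one, by Rule 4. Rule 3 and submodularity give $\rho(P+v)=\Phi+1$. Hence $g(\{v,z\})=\Phi+1$ for some $z\in B_c$. By Lemma 2(b), it follows that $g(\{v\})=g(\{z\})=\Phi$ and $g(\emptyset)=\Phi-1$.

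Thus $g-(\Phi-1)$ is the rank function of a matroid on $B_c$. This matroid has rank at least two, and all its loops lie in $F$. Since $r(P\cup R)=\Phi>g(\emptyset)$, the center $c$ has a representative $y$, and $y$ is not a loop.

Divide the non-loops into two sides: the parallel class of $y$, and the rest. Both sides are non-empty. Any two points on opposite sides are independent in this matroid and span $y$. As Rule 5 does not apply, two such points are adjacent in $G$ whenever one of them has depth at least 2.

Since $c$ is exposed, one side contains a point of depth 3. Every point on the second side is adjacent to it, and so has depth at least 2. Every point on the first side is then adjacent to a point of depth at least 2, and so has depth at least 1. Hence all points of $E\cap K_c$ are loops, and they lie in $F$. ∎

The procedure returns as soon as (1) holds, and it will keep $b$ small. We therefore call a clean valid state *regular* if
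$$x(E)-r(A)\ge q\qquad\text{and}\qquad b\le q/400.$$

**Lemma 6.** *A regular state with $\tau$ exposed centers satisfies*
$$e\ge q/2,\qquad \tau\le10e/9,\qquad x(E)-q-\Phi\le2e.$$

*Proof.* For $c\in J$, the set $(E\cap K_c^3)\setminus F$ has mass at most 1. If $c$ is exposed, its mass is less than $1/10$, by Lemmas 1(a) and 5. Since $x(F)\le r(F)$,
$$x(E)\le r(F)+|J|-\tfrac9{10}\tau+e.$$
Combining this with (2) gives
$$\big(x(E)-q-r(A)\big)+\tfrac12|Y|+\tfrac9{10}\tau\ \le\ e+b-q\ \le\ e-q/2.$$
The three terms on the left are non-negative, which gives the first two bounds. The third follows from $\Phi=r(A)-|Y|$. ∎

## 6 Recursion and Scaling

Lemma 6 shows that (1) must be reached before $e$ falls below $q/2$. We reduce $e$ in phases, halving an upper bound $s$ on it each time. A phase with a large $s$ makes many recursive calls, but these calls have a large tolerance and are cheap.

In Lemmas 7–9 we assume that the recursive calls satisfy (1). The induction that justifies this is given at the end of the section.

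### 6.1 Evicting points

Let $W\subseteq P$ and $D\supseteq N[W]$. To *evict $W$ while protecting $D$*, compute
$$E'=\big((E\cap F)\setminus(K_J^4\cup D)\big)\cup(P\setminus W),\qquad S'=\mathrm{Grow}\big(E',\,P\setminus W,\,q+s/200\big).$$
Choose a minimal $W'\subseteq W$ such that $S'\cup W'$ spans $W$, and replace $P$ with $S'\cup W'$. Thus $W'$ consists of the evicted points that have to be put back.

**Lemma 7.** *Suppose the state is regular and $s\ge q/2$. An eviction preserves validity and $e$, does not decrease $\Phi$ and does not increase $b$. Every point that it adds to $P$ lies outside $K_J^4\cup D$. Moreover,*
$$|W'|<x(D)+x\big(E\setminus(F\cup K_J^4\cup D)\big)+s/100.\tag{3}$$

*Proof.* New points lie outside $K_J^4\cup D$ by the definition of $E'$. They therefore have no neighbor in $R\cup Y\cup W$, so $A$ stays stable. The new $P$ lies in $F$ and spans the old $P$. This gives validity and the claim about $\Phi$. Lemma 3 with $t=0$ gives the claim about $b$.

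By the minimality of $W'$ and by (1) for the recursive call,
$$|W'|=r(S'\cup W')-r(S')<r(F)-x(E')+q+s/200.$$
Lemma 1(a) gives $x(K_J^4)\le|J|$, so
$$x(E')\ge x(E)-|J|-x(D)-x\big(E\setminus(F\cup K_J^4\cup D)\big).$$
By (2) and regularity, $r(F)+|J|\le x(E)-q+b$ and $b\le q/400\le s/200$. Substituting these bounds proves (3). ∎

### 6.2 One round

A *round* starts from a regular state with $e>s/2$. Its *candidates* are the points of
$$L=E\setminus\Big(F\cup K_J^3\cup\bigcup_{c\text{ exposed}}K_c^4\Big).$$
By (V4), no candidate is heavy. By Lemmas 1(a) and 6,
$$x(L)\ge e-\tau/10\ge8e/9>4s/9.\tag{4}$$

We pick well-separated candidates in batches of size
$$\beta=\left\lceil\frac{q^2}{10^6\,s}\right\rceil.$$

```
BATCH SELECTION
X = ∅,  Q = ∅
while some v ∈ L \ N²[X] has ρ(F ∪ Q + v) > ρ(F ∪ Q)
    add v to X and to Q
    if |Q| = β, record Q as a batch and reset Q = ∅
end while
L* = L \ N²[X]
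```

The points of $X$ are pairwise at distance at least three in $G$. The round ends in one of two ways.

- If $x(L^*)\ge s/200$, it is a *discarding round*. We add $L^*$ to $F$.
- Otherwise it is an *inserting round*. We evict $W=P\cap N[X]$ while protecting $D=N^2[X]$. We then take a largest subset $T$ of a single batch that has no neighbor in the new $P$. We add $T$ to $P$ and to $F$, and update $R$ as described in the next proof.

**Lemma 8.** *Suppose $s\ge q/2$. A round preserves validity and has the following effects.*

(a) *A discarding round lowers $e$ by at least $s/200$, raises $b$ by at most $\beta-1$ and leaves $A$ unchanged.*

(b) *An inserting round has $|T|>\beta/20$. It raises $\Phi$ by at least $|T|$, creates at most $|T|$ intruders and increases neither $b$ nor $e$.*

*Proof.* (a) When batch selection ends, $|Q|\le\beta-1$ and no point of $L^*$ raises $\rho(F\cup Q)$. By submodularity,
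$$\rho(F\cup L^*)\le\rho(F\cup Q)\le\rho(F)+\beta-1.$$
The value of $e$ falls by $x(L^*)$.

(b) No point of $X$ is heavy, so $x(D)\le\frac9{10}|X|$. By (4), $x(D)\ge(\frac49-\frac1{200})s$. Hence $|X|\ge0.48s$. Also $E\setminus(F\cup K_J^4\cup D)\subseteq L^*$, so (3) gives
$$|W'|<\tfrac9{10}|X|+\tfrac3{200}s\le\big(\tfrac9{10}+\tfrac1{32}\big)|X|.$$
After the eviction, all neighbors of $X$ in $P$ belong to $W'$, and each is adjacent to only one point of $X$. The number of points of $X$ outside the recorded batches is at most $\beta-1<4s/10^6<|X|/100$. So more than $|X|/20$ points lie in batches and have no neighbor in $P$. There are at most $|X|/\beta$ batches, and therefore $|T|>\beta/20$.

We now update $R$. Let $B_c$ and $\rho$ refer to the state before the eviction. Define smaller menus
$$B_c^\circ=(B_c\setminus F)\cup(B_c\cap R),$$
and let $\rho^\circ$ be the corresponding function. Only points of $F$ were removed, so $\rho^\circ$ and $\rho$ agree on supersets of $F$. Since $T$ is part of a batch, $\rho^\circ(F\cup T)=\rho^\circ(F)+|T|$. The set $P$ produced by the eviction lies in $F$, so submodularity gives
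$$\rho^\circ(P\cup T)=\rho^\circ(P)+|T|\ge r(P\cup R)+|T|.$$
Apply Lemma 2(c) to the smaller menus with $Z=P\cup T$, and replace $R$ with the resulting selection $R'$. Together with the addition of $T$, this raises $\Phi$ by at least $|T|$ and loses nothing from the span of $A$.

It remains to check stability. The eviction created no intruders, so $R'$ has no neighbor in the set $P$ that it produced. The set $T$ is stable and has no neighbor in that set either. Since $T$ avoids $K_J^3$, it has no neighbor in $Y$. An edge between $R'$ and $T$ would join a point of depth 3 in some $B_c^\circ$ to a point of $K_c^4$. Then $c$ was exposed at the start of the round, and $K_c^4$ contained no candidate. So there is no such edge.

The new state is thus valid. Lemma 3, applied to the whole round with $t=|T|$, shows that $b$ does not increase. Since $F$ grows and $J$ is unchanged, $e$ does not increase. ∎

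### 6.3 The algorithm

```
GROW(E, S, q)
(return A at the first moment that r(A) > x(E) − q)
set up the initial state and clean it
for s = p, p/2, p/4, ...
    evict the set W of all intruders while protecting N[W]
    clean the state
    while e > s/2
        perform a round
        clean the state
    end while
end for
```

A *phase* is one iteration of the outer loop.

**Lemma 9.** *Until the procedure returns, the following hold.*

(a) *We have $b\le q/400$.*

(b) *Every phase starts with $q/2\le e\le s$ and at most $8s$ intruders.*

(c) *Every phase has at most $280$ discarding rounds and at most $1+40s/\beta$ inserting rounds.*

*Proof.* We use induction on the steps of the procedure. We may thus assume that all earlier clean states were regular.

At the start of the first phase, $b=0$ and $e\le x(E)\le p$. There are at most $2p$ intruders: at most $p$ initial points, and at most $p$ from Rule 5. In every phase, the bound $e\ge q/2$ comes from Lemma 6.

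Consider a phase that starts as in (b). By (V1) and Lemma 1(c), its opening eviction has $x(D)\le0.8s$. By (3), it leaves fewer than $0.8s+s+0.01s<2s$ intruders.

At the start of the phase, $x(E)-q-\Phi\le2s$ by Lemma 6. Until the procedure returns, $\Phi\le r(A)\le x(E)-q$. So $\Phi$ rises by at most $2s$ in the phase. Lemma 8(b) now gives the bound on inserting rounds, with one extra round allowed for the return.

Each new intruder is accompanied by a unit increase in $\Phi$. Hence at most $4s$ points are ever intruders between the opening eviction and the end of the phase. This proves (b) for the next phase.

The sets $K_c^4$ are disjoint, and each center becomes inactive at most once. By Lemma 4, the increases of $e$ during the phase therefore total at most $4s/10$. As $e$ starts at no more than $s$ and stays non-negative, there are at most $1.4s/(s/200)=280$ discarding rounds. This proves (c).

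Only discarding rounds increase $b$, each by less than $q^2/(10^6s)$. The values of $s$ halve and are at least $q/2$, so $\sum_s1/s\le4/q$. Therefore
$$b\le280\cdot\frac{q^2}{10^6}\cdot\frac4q<\frac q{400},$$
which proves (a). ∎

*Proof of Theorem 2.* A call with $q>p$ returns at once. Otherwise, its recursive calls have tolerance $q+s/200\ge q+1/400$. We may therefore use downward induction on $q$. By Lemma 9, each phase is finite and no phase starts with $s<q/2$. So the procedure returns, and its output satisfies (1).

Apart from recursion, a call takes polynomial time. Each application of a rule increases $\Phi$ or $|F|$, or decreases $|Y|$ or $|J|$. None of these quantities ever moves the other way, so there are $O(n)$ applications. There are $O(\log p)$ phases with $O(p)$ rounds each, and every test reduces to polynomially many matroid intersections.

It remains to count the calls. By Lemma 9(c), a phase makes at most
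$$2+40s/\beta\le\kappa\,(s/q)^2$$
recursive calls, where $\kappa=5\cdot10^7$. Choose an absolute constant $\alpha$ such that
$$\sum_{i\ge0}\kappa\,4^i\Big(1+\frac{2^i}{400}\Big)^{-\alpha}\le\frac12.\tag{5}$$
This is possible because the series converges for $\alpha\ge3$ and tends to zero as $\alpha$ grows.

We claim that a call with $1\le q\le2p$ generates at most $2(2p/q)^\alpha$ calls, itself included. This is clear for $q>p$. For $q\le p$, its recursive calls have tolerance at most $2p$. Each interval $[2^{i-1},2^i)$ with $i\ge0$ contains at most one of the values $s/q$, and these intervals cover all such values. By induction and (5), the number of calls is at most
$$1+\sum_s\kappa\Big(\frac sq\Big)^2\cdot2\Big(\frac{2p}{q+s/200}\Big)^\alpha\ \le\ 1+\Big(\frac{2p}q\Big)^\alpha\ \le\ 2\Big(\frac{2p}q\Big)^\alpha.$$

Thus $\mathrm{Grow}(U,\emptyset,1)$ runs in polynomial time. It returns a stable set of rank greater than $p-1$, and any maximal independent subset of this set is a stable basis. ∎

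## 7 Quality Functions

We return to Problem 2. The max-min objective of Gollapudi and Sharma [15] measures quality by the least relevant result. In that case no quality has to be given up.

**Corollary 1.** *Let $f(S)=\min_{u\in S}w(u)$ for non-negative weights $w$. Then max-min diversification has a polynomial-time 16-approximation for every matroid.*

*Proof.* For each weight $\theta$ such that $\{u:w(u)\ge\theta\}$ has rank $p$, apply Theorem 1 to the restriction of $\mathcal M$ to this set. Return the best result. If $O$ is optimal, the choice $\theta=f(O)$ gives a basis $S$ with $f(S)\ge f(O)$ and $\operatorname{div}(S)\ge\operatorname{div}(O)/16$. ∎

The next corollary is the max-min counterpart of the matroid theorem of [9].

**Corollary 2.** *Let $f$ be a non-negative monotone submodular function given by a value oracle. Then max-min diversification has a polynomial-time 18-approximation for every matroid.*

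*Proof.* Let $O$ be optimal. The greedy algorithm finds a basis $S_1$ with $f(S_1)\ge f(O)/2$ [14]. Theorem 1 finds a basis $S_2$ with $\operatorname{div}(S_2)\ge\operatorname{div}(O)/16$. Then $\phi(O)\le2\phi(S_1)+16\phi(S_2)$, so the better of the two bases has value at least $\phi(O)/18$. ∎

## 8 Conclusion

We have shown that the minimum distance, like the sum of distances, can be approximated within a constant in polynomial time under any matroid constraint. In particular, fair max-min diversification with exact quotas has a constant ratio for any number of groups.

The best ratio lies between 2 and 16, assuming P ≠ NP. Rounding the ball program cannot give a ratio below 4 [20], and we do not know whether 4 can be reached in polynomial time. The exponent in our running time is a very large constant, so a practical algorithm with a constant ratio is also open. Finally, Corollary 2 approximates the sum of quality and diversity, but not each term separately. For a linear quality function, is there a polynomial-time algorithm that comes within a constant of both at once?
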